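\documentclass[aps,prl]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp amplitude law for interacting solitons, breathers, radiation
and periodic waves of the modified KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how high a wave the modified Korteweg-de Vries equation can
build from given conserved data. For every finite-energy solution, with
either sign of the nonlinearity, we bound the crests and troughs at all
times. In the focusing case the breathers and the radiation always
contribute, whereas in each run of solitons of equal polarity only the
tallest one does. This bound is the exact supremum on every generic
isospectral class, and an analogous exact law holds for interacting periodic
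waves. We deduce a maximum principle for small dispersion. For any
nonnegative Schwartz initial pulse, the focusing solution stays between zero
and twice the initial maximum for all times, up to an error that vanishes
with the dispersion. The factor two is optimal, and in the defocusing case
it is replaced by one.
\end{abstract}

\maketitle

Internal waves in stratified fluids \cite{GPT}, ion acoustic solitons
\cite{Lon} and few-cycle optical pulses \cite{LM} are all modeled by the
modified Korteweg-de Vries (mKdV) equation. Its solitons come in two
polarities and coexist with breathers and dispersive radiation. Their
collisions can produce waves much higher than any participant, which has
been proposed as a mechanism of rogue wave generation \cite{SP}. In each of
these settings one wants to know the largest amplitude that a given initial
state can reach.

Much is known about special solutions. The multi-solitons go back to Wadati
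\cite{Wadati}, and Kruglov and Triki \cite{KT} presented explicit two-phase
formulas for interacting solitons, breathers and periodic waves. Slunyaev
and Pelinovsky \cite{SP} and Slunyaev \cite{Slu} computed the field at the
focal point of a synchronized collision of any number of solitons and
breathers, and found that alternating polarities are the most effective. For
finite-gap solutions, Bertola and Tovbis \cite{BT} proved a sharp amplitude
bound for the nonlinear Schr\"odinger equation, and Wright \cite{Wright}
recently did so for the mKdV equation. None of these amplitude results
includes radiation. The focal-point formula concerns one point of a special
solution, and the finite-gap bounds do not distinguish polarities. For small
dispersion, the limits of the conserved densities were found by Ercolani
\textit{et al.} \cite{EJLM}, following Lax and Levermore \cite{LL}. Such
weak limits do not control the height of the oscillations.

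In this Letter we pass from explicit interactions to arbitrary ones. We
prove an amplitude law for all finite-energy solutions, Eqs.~(\ref{law}) and
(\ref{def}), and show that it is sharp. We then obtain its counterpart
(\ref{per}) for periodic and quasi-periodic waves, which refines the
focusing bound of Ref.~\cite{Wright}. Finally we deduce the bounds
(\ref{small1}) and (\ref{small2}), which are uniform in time and in the
dispersion. To our knowledge these results are new.

We write the equation for the real field $u(x,t)$ as
\begin{equation}
u_t+u_{xxx}+6\mu u^2u_x=0, \label{mkdv}
\end{equation}
with $\mu=1$ in the focusing case and $\mu=-1$ in the defocusing case. It is
globally well posed in $H^1(\mathbb R)$ \cite{KPV}. For $\mu=1$ the solitons
are $\pm2\kappa\sech 2\kappa(x-4\kappa^2t)$, and the interacting pair of
Ref.~\cite{KT} is
\begin{equation}
u=2pq\,\frac{p\sinh\Theta\sinh\Phi-q\cosh\Theta\cosh\Phi}
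{p^2\sinh^2\Phi+q^2\cosh^2\Theta}, \label{pair}
\end{equation}
where $\Theta=px-p(p^2+3q^2)t$ and $\Phi=qx-q(3p^2+q^2)t$. For $p>q>0$ it
consists of a negative soliton of height $p+q$ and a positive soliton of
height $p-q$. More generally, synchronized solitons with parameters
$\kappa_1>\kappa_2>\dots$ and polarities $\varepsilon_j=\pm1$ produce the
focal value $2\sum_j(-1)^{j-1}\varepsilon_j\kappa_j$ \cite{SP,Slu}.

The conserved data are defined by the Zakharov-Shabat system
\begin{equation}
\psi_1'=z\psi_1+u\psi_2,\qquad \psi_2'=-\mu u\psi_1-z\psi_2,\qquad \Re z>0 .
\label{zs}
\end{equation}
Its Jost solutions are $\psi^-=e^{zx}\alpha$ and $\psi^+=e^{-zx}\beta$, where
$\alpha\to(1,0)$ as $x\to-\infty$ and $\beta\to(0,1)$ as $x\to+\infty$. Thus
\[
\alpha_1(x)=1+\int_{-\infty}^xu\alpha_2\,dy,\qquad
\alpha_2(x)=-\mu\int_{-\infty}^xe^{-2z(x-y)}u\alpha_1\,dy,
\]
and similarly for $\beta$. These Volterra equations are solved by iteration
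for every $u\in L^2$. The solutions are analytic in $z$ and continuous in
$u\in L^2$. Put
\[
a(z)=\alpha_1\beta_2-\alpha_2\beta_1,\qquad M=\int u^2dx .
\]
For $u\in H^1$ and real $z\to+\infty$, the same equations give
\begin{equation}
\alpha_2=-\frac{\mu u(x)}{2z},\quad \beta_1=-\frac{u(x)}{2z},\quad
\alpha_1=1-\frac{\mu}{2z}\int_{-\infty}^xu^2,\quad
\beta_2=1-\frac{\mu}{2z}\int_x^\infty u^2,\quad a=1-\frac{\mu M}{2z},
\label{asym}
\end{equation}
each up to $o(1/z)$. The function $a$ is conserved for Schwartz solutions of
(\ref{mkdv}), and hence by continuity for all $H^1$ solutions. We shall see
that $|a|\le1$ for $\mu=1$ and $|a|\ge1$ for $\mu=-1$. So $a$ has boundary
values almost everywhere on the imaginary axis, and the radiation is measured
by
\[
|b(k)|^2=\mu\left(1-|a(ik)|^2\right).
\]
For Schwartz $u$ this is the squared modulus of the usual coefficient
$b(k)=-(\alpha_1\bar\beta_1+\mu\alpha_2\bar\beta_2)$, evaluated at $x=0$,
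$z=ik$.

Let first $\mu=1$, and let $\kappa_1>\kappa_2>\dots$ be the distinct positive
zeros of $a$. There may be infinitely many, and they may be multiple. At
$z=\kappa_j$ we have $\psi^-=c_j\psi^+$ with real $c_j\ne0$. The sign
$s_j=-\sgn c_j$ is conserved, because $c_j$ is continuous in $t$. For
$\sigma=\pm1$ set
\begin{equation}
s_0=\sigma,\qquad J_\sigma=\{j\ge1:\ s_j\ne s_{j-1}\}. \label{J}
\end{equation}
Our main result is the following. \emph{Every real $H^1$ solution of
Eq.~(\ref{mkdv}) with $\mu=1$ satisfies $-A_-\le u(x,t)\le A_+$ for all $x$
and $t$, where}
\begin{equation}
A_\sigma=\frac M2+\frac1\pi\int_{\mathbb R}\ln\bigl(1+|b(k)|\bigr)\,dk
-2\sum_{j\in J_\sigma}\kappa_j . \label{law}
\end{equation}

The proof uses the Poisson-Jensen inequality \cite{Gar}, in the manner of the
classical trace formulas \cite{FT}. Let $f$ be bounded and analytic in
$\Re z>0$, with $f=1+c/z+o(1/z)$ as $z\to+\infty$ and $c$ real. Suppose that
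$|f(ik)|\le e^{F(k)}$, where $F$ is nonnegative or integrable. For any finite
set of zeros $z_n$ of $f$, counted with multiplicity, and any $z>0$,
\[
\ln|f(z)|\le\frac1\pi\int\frac{zF(k)\,dk}{z^2+k^2}
+\sum_n\ln\left|\frac{z-z_n}{z+\bar z_n}\right| .
\]
Multiplying by $z$ and letting $z\to\infty$, we obtain
\begin{equation}
c\le\frac1\pi\int F\,dk-2\sum_n\Re z_n . \label{jensen}
\end{equation}
This extends at once to infinite sets of zeros.

Fix $x$ and $t$. We apply (\ref{jensen}) to
\begin{equation}
g(z)=(\alpha_1-\sigma\alpha_2)(\beta_2-\sigma\beta_1)
=1+\frac{\sigma u(x,t)-M/2}{z}+o(1/z), \label{g}
\end{equation}
where the expansion follows from (\ref{asym}). By (\ref{zs}),
$(|\alpha|^2)'=-4\Re z\,|\alpha_2|^2$ and $(|\beta|^2)'=4\Re z\,|\beta_1|^2$.
Hence $|\alpha|\le1$ and $|\beta|\le1$. There are therefore angles
$\vartheta_1,\vartheta_2\in[0,\pi/2]$ with
\[
|\alpha_1-\sigma\alpha_2|=\sqrt2\cos\vartheta_1,\quad
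|\alpha_1+\sigma\alpha_2|\le\sqrt2\sin\vartheta_1,\quad
|\beta_2-\sigma\beta_1|=\sqrt2\cos\vartheta_2,\quad
|\beta_2+\sigma\beta_1|\le\sqrt2\sin\vartheta_2 .
\]
The identity
\[
2a=(\alpha_1-\sigma\alpha_2)(\beta_2+\sigma\beta_1)
+(\alpha_1+\sigma\alpha_2)(\beta_2-\sigma\beta_1)
\]
gives $|a|\le\sin(\vartheta_1+\vartheta_2)$. Consequently
\[
|g|=\cos(\vartheta_1-\vartheta_2)+\cos(\vartheta_1+\vartheta_2)
\le1+\sqrt{1-|a|^2},
\]
and we may take $F=\ln(1+|b|)$.

The signs $s_j$ force zeros of $g$. The function $g$ is real for $z>0$. At
$z=\kappa_j$ we have $\alpha=c_je^{-2\kappa_jx}\beta$, so that
\[
g(\kappa_j)=-\sigma c_je^{-2\kappa_jx}(\beta_2-\sigma\beta_1)^2 .
\]
Thus $\sigma s_jg(\kappa_j)\ge0$. This also holds for $j=0$ if we put
$\kappa_0=+\infty$, where $g=1$. For each $j\in J_\sigma$, then, $g$ has a
zero in $[\kappa_j,\kappa_{j-1}]$. Two such intervals can share only an
endpoint. If $g$ vanishes there, both factors in (\ref{g}) vanish and the
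zero is multiple. The chosen zeros are therefore distinct when counted with
multiplicity, and the $j$th is at least $\kappa_j$. Now (\ref{jensen}) gives
$\sigma u(x,t)\le A_\sigma$, which proves the result.

To interpret (\ref{law}), note that differentiating (\ref{zs}) in $z$ gives
$a'(\kappa_j)=2c_j\int\psi_1^+\psi_2^+dx$. The polarity of the soliton
associated with a simple zero is $\varepsilon_j=-\sgn\int\psi_1^+\psi_2^+dx$.
If $\kappa_1,\dots,\kappa_j$ are simple, then $a'(\kappa_j)$ has the sign
$(-1)^{j-1}$, and so
\begin{equation}
\varepsilon_j=(-1)^{j-1}s_j . \label{pol}
\end{equation}
Call a real Schwartz profile \emph{generic} if $a$ has no zeros on the
imaginary axis and all its zeros $z_n$ are simple. The nonreal zeros form
conjugate pairs $\zeta,\bar\zeta$, which are the breathers. For generic data
one has the trace formula $M/2=2\sum\Re z_n-\pi^{-1}\int\ln|a(ik)|\,dk$
\cite{FT}. With $\varepsilon_0=-\sigma$, Eq.~(\ref{law}) becomes
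\begin{equation}
A_\sigma=\sum_{j:\ \varepsilon_j\ne\varepsilon_{j-1}}2\kappa_j
+\sum_{\rm breathers}4\Re\zeta
+\frac1\pi\int_{\mathbb R}\artanh|b(k)|\,dk . \label{law2}
\end{equation}
In words, order the solitons by height and split them into runs of equal
polarity. Only the first soliton of each run contributes, starting from the
first run of polarity $\sigma$. We call these solitons the leaders.

For example, five solitons with polarities $(+,+,-,-,+)$ obey
$-2(\kappa_3+\kappa_5)\le u\le2(\kappa_1+\kappa_3+\kappa_5)$ whatever their
positions. Solitons of one polarity never exceed the tallest of them, at any
point and any time. For the pair (\ref{pair}) we get $-2p\le u\le p-q$. The
lower value is taken at $x=t=0$ and the upper one is approached as
$t\to\infty$.

The law cannot be improved. \emph{For generic $u_0$, the number $A_\sigma$ is
the supremum of $\sigma v(0)$ over all real Schwartz profiles $v$ with the
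same function $a$ and the same polarities as $u_0$.} We construct nearly
extremal profiles by adding in turn the radiation, the leaders and breathers,
and the remaining solitons.

For the radiation we use the following standard fact of inverse scattering
\cite{BC,Zhou,FT}. Let $b$ be a Schwartz function with
$b(-k)=\overline{b(k)}$, and with $\sup|b|<1$ if $\mu=1$. Then $b$ is the
coefficient of a unique real Schwartz potential $v$ whose function $a$ has no
zeros. For this potential and $\mu=1$, consider at $x=0$
\[
f=\tfrac12\left[\alpha_1+\beta_2+\sigma(\alpha_2+\beta_1)\right],\qquad
f^2=1-\frac{M/2+\sigma v(0)}{z}+o(1/z).
\]
On the imaginary axis $|\alpha|=|\beta|=1$, so
$|f|^2\le\frac12|\alpha+\sigma\beta|^2=1-\sigma\Re b$. Applying
(\ref{jensen}) to $f^2$ and using the trace formula, we find
\begin{equation}
\sigma v(0)\ge\frac1\pi\int\ln\frac{\sqrt{1-|b|^2}}{1-\sigma\Re b}\,dk .
\label{lower}
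\end{equation}
Take $b=b_0e^{i\phi}$, where $b_0$ is the coefficient of $u_0$ and $\phi$ is
smooth, odd and compactly supported. We can choose $\phi$ so that
$\sigma\Re b$ is arbitrarily close to $|b_0|$ in $L^1$. The right side of
(\ref{lower}) then approaches $\pi^{-1}\int\artanh|b_0|\,dk$. Hence the
nonnegative deficit
\[
\Delta=\frac M2+\frac1\pi\int\ln(1+|b|)\,dk-\sigma v(0)
\]
can be made as small as we wish.

The eigenvalues are added by Darboux transformations \cite{MS}. For a complex
potential $v$, the second equation in (\ref{zs}) contains $\bar v$. Let
$a(\zeta)\ne0$, let $\varphi=B_-\psi^-+B_+\psi^+$ be a solution at $z=\zeta$,
and put
\begin{equation}
\Pi=\frac{\varphi\varphi^\dagger}{|\varphi|^2},\qquad
D(z)=z+\bar\zeta-2\Re\zeta\;\Pi,\qquad \tilde v=v+4\Re\zeta\;\Pi_{12}.
\label{darboux}
\end{equation}
Then $D$ maps solutions for $v$ to solutions for the Schwartz potential
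$\tilde v$. If $B_-B_+\ne0$, the limits of $\Pi$ at $x=\pm\infty$ show that
$\tilde\psi^\pm=D\psi^\pm/(z+\bar\zeta)$. So $a$ is multiplied by
$(z-\zeta)/(z+\bar\zeta)$, and the old constants $c_j$ are unchanged. Since
$D(\zeta)\varphi=0$, the new constant is $-B_+/B_-$.

We choose $\varphi(0)=(1,\sigma)$. Then $\sigma v(0)$ and $M/2$ both increase
by $2\Re\zeta$, so $\Delta$ is unchanged. Computing Wronskians gives
$B_-B_+=\sigma g(\zeta)/a(\zeta)^2$, with $g$ taken at $x=0$. For real $v$,
Eq.~(\ref{jensen}) shows that every zero of $g$ satisfies $2\Re z\le\Delta$.
We take $\Delta<2\Re z_n$ for all zeros $z_n$ of the function $a$ of $u_0$.
Then $B_-B_+\ne0$ at each of them. For real $\zeta$ we also have
$g(\zeta)>0$, so the new sign is $s=\sigma$. A breather is added by following
the step at $\zeta$ with a step at $\bar\zeta$ that uses
$D(\bar\zeta)\bar\varphi$. This solution is again proportional to
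$(1,\sigma)$ at $x=0$, and the result is real because the two steps commute
\cite{MS}. In this way we add all breathers and leaders, and $\sigma v(0)$
becomes $A_\sigma-\Delta$. By (\ref{pol}) the leaders have the required
polarities $\sigma,-\sigma,\sigma,\dots$

Each remaining soliton $\kappa$ is inserted far away, in two steps. First
apply (\ref{darboux}) with $\zeta=\kappa$ and $\varphi=\psi^+$. Now
\[
\tilde\psi^-=\frac{D\psi^-}{z+\kappa},\qquad
\tilde\psi^+=\frac{D\psi^+}{z-\kappa},
\]
so $a$ is unchanged and $c_j$ is multiplied by
$(\kappa_j-\kappa)/(\kappa_j+\kappa)$. Next transform $\tilde v$ with the
solution $\tilde\psi^-+\eta\tilde\psi^+$ at $z=\kappa$, where $\eta\ne0$ is
real. This adds the zero $\kappa$, with a polarity selected by the sign of
$\eta$. For each $\kappa_j<\kappa$ the sign $s_j$ has flipped and the index
has grown by one, so by (\ref{pol}) all old polarities are preserved. Since
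$\tilde\psi^-(\kappa)=(1-\Pi)\psi^-(\kappa)$, the second projection tends to
$1-\Pi$ as $\eta\to0$. The new value at $x=0$ therefore tends to
$v(0)+4\kappa\Pi_{12}+4\kappa(1-\Pi)_{12}=v(0)$. This completes the proof of
sharpness.

We turn to $\mu=-1$, where there are no eigenvalues. \emph{Every real $H^1$
solution of the defocusing equation satisfies}
\begin{equation}
|u(x,t)|\le\frac1\pi\int_{\mathbb R}\arctan|b(k)|\,dk , \label{def}
\end{equation}
\emph{and whenever $|b|$ is a Schwartz function, equality is attained by a
profile with the same $a$.} This is a Zakharov-Shabat analogue of the
estimates for the $\xi$ function of Schr\"odinger operators \cite{GS,GHS},
and the idea of the proof comes from there. Equation (\ref{zs}) now gives
$|\alpha_1|^2-|\alpha_2|^2\ge1$ and $|\beta_2|^2-|\beta_1|^2\ge1$. Define $G$
by
\[
\frac2G=\frac{2a}{(\alpha_1+i\alpha_2)(\beta_2-i\beta_1)}
=\frac{\alpha_1-i\alpha_2}{\alpha_1+i\alpha_2}
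+\frac{\beta_2+i\beta_1}{\beta_2-i\beta_1}.
\]
The real part of the right side is at least
$|\alpha_1+i\alpha_2|^{-2}+|\beta_2-i\beta_1|^{-2}$. In particular $a\ne0$,
and this sum is at least $2/|aG|$. Hence $\cos\arg G\ge1/|a|$. So $\arg G$ is
a bounded harmonic function whose boundary values are at most
$\arccos(1/|a|)=\arctan|b|$ in modulus. By (\ref{asym}), $G=1+iu/z+o(1/z)$,
and Poisson's formula as $z\to+\infty$ gives (\ref{def}).

For equality, take the potential with coefficient $b=|b|$. The reflection
$x\to-x$ conjugates $b$, so this potential is even by uniqueness. Then
$\beta=(-\alpha_2,\alpha_1)$ at $x=0$, and on the imaginary axis
$G=(1+ib)/|\alpha_1-i\alpha_2|^2$. Thus $\arg G=\arctan|b|$, as required.

The defocusing breather of Ref.~\cite{KT} has poles, and (\ref{def}) recovers
the fact that no regular, rapidly decaying one exists. Indeed, time evolution
multiplies $b$ by a phase cubic in $k$, and translation by a phase linear in
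$k$. Periodicity in time up to a translation therefore forces $b=0$, and so
$u=0$.

The same mechanism governs interacting periodic waves for $\mu=1$. A
finite-gap solution is described by a real polynomial Lax matrix
\[
L(z)=\begin{pmatrix}P&H+K\\ H-K&-P\end{pmatrix},\qquad
P=z^N+\dots,\quad K=uz^{N-1}+\dots,\quad \deg H\le N-2,
\]
where $P$ and $H$ have the parity of $N$, and $K$ has the opposite parity.
The commuting Lax flows in $x$ and $t$ conserve $R=P^2+H^2-K^2$. On the
imaginary axis $|R|=|P|^2+|H|^2+|K|^2$, so $R$ bounds the coefficients of
$L$. Every such matrix is therefore the initial value of a global solution
(see, e.g., \cite{Wright}).

Assume that the roots of $R$ are simple. Then none is imaginary. Let
$E_1,\dots,E_N$ be those with positive real part. The set $\{z>0:R(z)<0\}$
consists of bands with upper ends $e_1>e_2>\dots$ On these bands $K^2>P^2$,
so the sign $s_j$ of $K$ on the $j$th band is independent of $x$ and $t$.
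Define $J_\sigma$ by (\ref{J}). \emph{Among finite-gap solutions with given
$R$ and given signs $s_j$,}
\begin{equation}
\max\,\sigma u=\sum_{n=1}^N\Re E_n-2\sum_{j\in J_\sigma}e_j . \label{per}
\end{equation}
The bound of Ref.~\cite{Wright} is the first sum. It is thus reached only
when all the $s_j$ equal $\sigma$.

To prove (\ref{per}), put $g=P+\sigma K$. On the imaginary axis
$|g|^2=|P|^2+|K|^2\le|R|=\prod|z+E_n|^2$. On the $j$th band $g$ has the sign
$\sigma s_j$. So for $j\in J_\sigma$ it has a zero in the gap immediately
above $e_j$. Applying (\ref{jensen}) to $g/\prod(z+E_n)$ with $F=0$ gives the
upper bound. For equality, let $g$ be the product $\prod(z+E_n)$ with $z+e_j$
replaced by $z-e_j$ for each $j\in J_\sigma$. Define $P$ and $K$ from
$g=P+\sigma K$ by parity, and take $H=0$. Then
$P^2-K^2=(-1)^Ng(z)g(-z)=R$. The band signs are the prescribed ones, and
$\sigma u$ equals the right side of (\ref{per}).

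We now apply the amplitude law to the small-dispersion problem
\begin{equation}
u_t+h^2u_{xxx}+6\mu u^2u_x=0,\qquad u(x,0)=u_0(x), \label{h}
\end{equation}
where $u_0\not\equiv0$ is a real Schwartz function and $m=\max|u_0|$. For
$\mu=1$, conservation of mass and energy gives only $|u|\le Ch^{-1/2}$, and
adding up all soliton heights gives only $|u|\le C/h$. The polarities improve
this to a bounded amplitude. \emph{Let $\mu=1$, $u_0\ge0$ and $0<\gamma<1/3$.
There are $C$ and $h_0>0$, depending only on $u_0$ and $\gamma$, such that for
$0<h\le h_0$ and all real $x$ and $t$,}
\begin{equation}
-Ch^\gamma\le u(x,t)\le2m+Ch^\gamma . \label{small1}
\end{equation}
\emph{For $\mu=-1$ and $u_0$ of arbitrary sign, in the same sense,}
\begin{equation}
|u(x,t)|\le m+Ch^{1/4}. \label{small2}
\end{equation}
The pulse $u_0$ may have any number of humps. The factor two is optimal: for
$u_0=\sech x$ and $h=1/N$ the solution is an $N$-soliton, and its tallest
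soliton has height $2-h$ \cite{SY}.

The function $u(hx,ht)$ solves (\ref{mkdv}) with initial value
$v(x)=u_0(hx)$, so we must estimate the spectral data of $v$. We begin with
(\ref{small1}). Choose $d<2/3$ and $0<\theta<1/4$ such that
\[
d\,(3/2+2\theta)<1,\qquad d\,(2-\theta)-1\ge\gamma ,
\]
and put $\delta=h^d$. Then $\delta\le h^\gamma$ and
$h\delta^{-3/2-2\theta}\to0$. Since $u_0\ge0$, Taylor's formula gives
$u_0'^2\le2u_0\max|u_0''|$, and so $|v'|\le Ch\sqrt v$.

We first show that, for small $h$, every zero $z=\kappa+ik$ of $a$ with
$\kappa\ge\delta$ is real and simple, has positive polarity, and satisfies
$\kappa\le m$. As in the work of Klaus and Shaw \cite{KS} on single humps,
the point is the sign of $\int\psi_1\bar\psi_2$. For the eigenfunction put
$w=|\psi|^2$, $Y=|\psi_1|^2-|\psi_2|^2$ and $X=2\Re\psi_1\bar\psi_2$. Then
$|X|,|Y|\le w$, and (\ref{zs}) gives
\[
Y'=2\kappa w+2vX,\qquad (\Im\psi_1\bar\psi_2)'=kX .
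\]
Integrating the first relation yields $\kappa\le m$. Multiplying it by
$f=1/\max(v,\kappa/2)$ and integrating by parts yields
\[
-\int X\,dx=\int\left[\kappa fw+\tfrac12f'Y-(1-fv)X\right]dx .
\]
Where $v\le\kappa/2$, the integrand is at least $w$ almost everywhere. Where
$v>\kappa/2$, it is at least $(2\kappa v-|v'|)w/(2v^2)$. This is positive,
because $|v'|\le Ch\sqrt v$ and $h/\kappa^{3/2}\to0$. Hence $\int X<0$, and
the second relation forces $k=0$. The formula for $a'(\kappa_j)$ then shows
that the zero is simple, with $\varepsilon_j=1$.

Let $\kappa_1>\dots>\kappa_n$ be these zeros. By (\ref{pol}), $J_-$ contains
$1,\dots,n$ and $J_+$ contains $2,\dots,n$. So (\ref{law}) gives
\begin{equation}
-\mathcal E\le u\le2m+\mathcal E,\qquad
\mathcal E=\frac M2-2\sum_{j=1}^n\kappa_j+\frac1\pi\int\ln(1+|b|)\,dk .
\label{E}
\end{equation}
It remains to show that $\mathcal E\le Ch^\gamma$.

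For this we use a WKB estimate, which applies to both signs of $\mu$. Put
$V=v$ for $\mu=1$ and $V=iv$ for $\mu=-1$. In the latter case, after
replacing $\psi_2$ by $i\psi_2$, the system (\ref{zs}) takes the focusing form
with potential $V$. Suppose that $\lambda=\sqrt{z^2-V^2}$, with $\lambda=z$
at $V=0$, stays nonzero and has $\Re\lambda\ge0$. Let $\sigma_1,\sigma_3$ be
the Pauli matrices, and substitute
$\psi^-=e^{-\chi\sigma_1/2}\varphi$ with $\tanh\chi=V/z$. Then
\[
\varphi'=(\lambda\sigma_3+\omega\sigma_1)\varphi,\qquad
\omega=\frac{zV'}{2\lambda^2}.
\]
With $r=\varphi_2/\varphi_1$ and $\rho=\omega/(2\lambda)$ this gives
\[
(r-\rho)'=-2\lambda(r-\rho)-\rho'-\omega r^2,\qquad r(-\infty)=0 .
\]
Put $I_0=\int|\omega|\,dx$ and $I_1=\int|\rho'|\,dx$. Then
$|r(x)|\le2I_1+I_0\sup_{y\le x}|r(y)|^2$. If $I_0I_1\le1/16$, continuity in
$x$ gives $|r|\le4I_1$ everywhere. Moreover
$a=\exp\int(\lambda-z+\omega r)\,dx$, and $|b|=|a|\,|r(+\infty)|$ for $z=ik$.
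Thus
\begin{equation}
\ln\frac1{|a(z)|}\le1+\int\Re(z-\lambda)\,dx,\qquad
|b(k)|\le4I_1|a(ik)|\quad(z=ik). \label{wkb}
\end{equation}

To bound $I_0$ and $I_1$ we need the following fact, a version of a lemma of
Ref.~\cite{CJS}. For every real Schwartz function $f$ and $0<\theta<1$,
\begin{equation}
\int_{f\ne0}|f'|\,|f|^{\theta-1}dx<\infty . \label{cjs}
\end{equation}
To see this, fix an integer $l>2/\theta$ and let $0<\tau\le1$. Cut the range
$|x|\le\tau^{-1/l}$ into $O(\tau^{-2/l})$ intervals of length at most
$\tau^{1/l}$. On each of them $f$ differs from its Taylor polynomial $T$ of
degree $l-1$ by $O(\tau)$, both uniformly and in total variation. A
nonconstant $T$ takes each value fewer than $l$ times. So each interval
contributes $O(\tau)$ to $\int_{|f|\le\tau}|f'|$, and by rapid decay so does
the rest of the line. Hence $\int_{|f|\le\tau}|f'|\le C\tau^{1-2/l}$, and
summing over dyadic $\tau$ proves (\ref{cjs}).

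For $\mu=1$ consider the sector $S=\{0\le\Re z\le|\Im z|,\ |z|\ge\delta\}$.
There $\Re z^2\le0$, and $\lambda$ lies in the same quadrant as $z$. It
follows that
\[
|\lambda|\ge\frac{|z|+v}2,\qquad
\Re(z-\lambda)\le\min\left(|z|,\frac{v^2}{|z|}\right)\le|z|^{1-\theta}v^\theta .
\]
We have $\rho'=zv''/(4\lambda^3)+3zvv'^2/(4\lambda^5)$. Using
$|u_0'|\le C\sqrt{u_0}$, we find
\begin{align*}
I_0&\le2\int\frac{|z|\,|u_0'|}{(|z|+u_0)^2}\,dx
\le2|z|^{-\theta}\int|u_0'|\,u_0^{\theta-1}dx,\\
I_1&\le Ch\int\left[\frac{|z|\,|u_0''|}{(|z|+u_0)^3}
+\frac{|z|\,u_0'^2}{(|z|+u_0)^4}\right]dx
\le Ch|z|^{-3/2-\theta}\int\left[|u_0''|\,|u_0'|^{2\theta-1}
+|u_0'|\,u_0^{\theta-1}\right]dx .
\end{align*}
The last integrals in both lines are finite by (\ref{cjs}), applied to $u_0$
and $u_0'$. So $I_0I_1\le Ch\delta^{-3/2-2\theta}\to0$ on $S$. By
(\ref{wkb}), for small $h$ the function $a$ has no zeros in $S$, and
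\begin{equation}
\ln\frac1{|a(z)|}\le1+\frac{C|z|^{1-\theta}}h\quad(z\in S),\qquad
|b(k)|\le Ch|k|^{-3/2-\theta}\le\frac12\quad(|k|\ge\delta). \label{est}
\end{equation}
In particular $\int_{|k|\ge\delta}|b|\,dk\le C\delta$, and therefore
$\int\ln(1+|b|)\,dk\le C\delta$. Also, all zeros of $a$ other than
$\kappa_1,\dots,\kappa_n$ lie in $|z|<\sqrt2\,\delta$. We call them small.

Since $|a|\le1$ and $a(+\infty)=1$, the canonical factorization \cite{Gar}
reads
\begin{equation}
\ln\frac1{|a(z)|}=\sum_l\ln\left|\frac{z+\bar z_l}{z-z_l}\right|
+\frac1\pi\int\frac{\Re z\;d\nu(k)}{|z-ik|^2}, \label{fact}
\end{equation}
where $z_l$ runs over the zeros of $a$ and $\nu$ is a positive measure.
Letting $z\to+\infty$ gives $M/2=2\sum\Re z_l+\nu(\mathbb R)/\pi$. For
$|k|\ge\delta$ the function $a$ is continuous and nonzero on the axis, so
there $d\nu=\ln(1/|a|)\,dk\le|b|\,dk$. Therefore
\[
\mathcal E\le C\delta+2\sum_{\rm small}\Re z_l+\frac1\pi\,\nu([-\delta,\delta]).
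\]
Now evaluate (\ref{fact}) at $z_*=(1+i)\delta\in S$, noting that all its
terms are nonnegative. A small zero has $|z_*+\bar z_l|^2\le8\delta^2$, so it
contributes
\[
-\frac12\ln\left(1-\frac{4\delta\Re z_l}{|z_*+\bar z_l|^2}\right)
\ge\frac{2\Re z_l}{8\delta}.
\]
For $|k|\le\delta$ the kernel $\Re z_*/|z_*-ik|^2$ is at least $1/(5\delta)$.
With (\ref{est}) we conclude that
\[
\mathcal E\le C\delta+8\delta\ln\frac1{|a(z_*)|}
\le C\left(\delta+\frac{\delta^{2-\theta}}h\right)\le Ch^\gamma .
\]
Together with (\ref{E}), this proves (\ref{small1}).

For $\mu=-1$ take $\delta=h^{1/4}$ and $z=ik$ with $|k|=m+y$,
$y\ge\delta$. Then $\lambda$ is imaginary and
$|\lambda|^2=k^2-v^2\ge y|k|$. This gives $I_0\le C/y$ and
$I_1\le Chy^{-3/2}(1+1/y)$, so that $I_0I_1\le Ch^{1/8}$. By (\ref{wkb}),
$\arctan|b|=\arcsin|b/a|\le2\pi I_1$. These values of $k$ therefore
contribute at most $Ch\delta^{-3/2}=Ch^{5/8}$ to (\ref{def}). On
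$|k|\le m+\delta$ we use $\arctan|b|\le\pi/2$, which contributes at most
$m+\delta$. This proves (\ref{small2}).

To summarize, the height of every finite-energy mKdV wave is bounded for all
times by an explicit expression in its conserved data. In the focusing case
this bound is the exact supremum on each generic isospectral class, and an
exact law of the same form holds for finite-gap waves. Solitons reinforce one
another only across a change of polarity, while breathers and radiation can
always add to a crest. As a result, a smooth positive pulse with weak
dispersion, although it breaks into a large number of solitons, never rises
appreciably above twice its initial height. We have not proved sharpness for
nongeneric data, and we do not claim that the error exponents in
(\ref{small1}) and (\ref{small2}) are optimal.

\begin{thebibliography}{99}
\bibitem{GPT} R. Grimshaw, E. Pelinovsky, and T. Talipova, Nonlinear
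Processes Geophys. \textbf{4}, 237 (1997).
\bibitem{Lon} K. E. Lonngren, Opt. Quantum Electron. \textbf{30}, 615 (1998).
\bibitem{LM} H. Leblond and D. Mihalache, Phys. Rev. A \textbf{79}, 063835
(2009).
\bibitem{SP} A. V. Slunyaev and E. N. Pelinovsky, Phys. Rev. Lett.
\textbf{117}, 214501 (2016).
\bibitem{Wadati} M. Wadati, J. Phys. Soc. Japan \textbf{32}, 1681 (1972).
\bibitem{KT} V. I. Kruglov and H. Triki, \textit{Breather and interacting
soliton and periodic waves for modified KdV equation}, arXiv preprint
(October 2021).
\bibitem{Slu} A. Slunyaev, \textit{On the optimal focusing of solitons and
breathers in long wave models}, arXiv:1808.09766.
\bibitem{BT} M. Bertola and A. Tovbis, \textit{Maximum amplitudes of
finite-gap solutions for the focusing nonlinear Schr\"odinger equation},
arXiv:1601.00875.
\bibitem{Wright} O. C. Wright, \textit{Sharp upper bound for amplitudes of
finite-gap solutions of the modified Korteweg-de Vries equation},
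arXiv:2607.01348.
\bibitem{EJLM} N. M. Ercolani, S. Jin, C. D. Levermore, and W. D. MacEvoy,
\textit{The zero-dispersion limit for the odd flows in the focusing
Zakharov-Shabat hierarchy}, arXiv:nlin/0302003.
\bibitem{LL} P. D. Lax and C. D. Levermore, Commun. Pure Appl. Math.
\textbf{36}, 253 (1983).
\bibitem{KPV} C. E. Kenig, G. Ponce, and L. Vega, Commun. Pure Appl. Math.
\textbf{46}, 527 (1993).
\bibitem{Gar} J. B. Garnett, \textit{Bounded Analytic Functions} (Academic
Press, New York, 1981), Chap.~II.
\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, \textit{Hamiltonian Methods
in the Theory of Solitons} (Springer, Berlin, 1987).
\bibitem{BC} R. Beals and R. R. Coifman, Commun. Pure Appl. Math.
\textbf{37}, 39 (1984).
\bibitem{Zhou} X. Zhou, Commun. Pure Appl. Math. \textbf{51}, 697 (1998).
\bibitem{MS} V. B. Matveev and M. A. Salle, \textit{Darboux Transformations
and Solitons} (Springer, Berlin, 1991).
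\bibitem{GS} F. Gesztesy and B. Simon, Acta Math. \textbf{176}, 49 (1996).
\bibitem{GHS} F. Gesztesy, H. Holden, and B. Simon, Commun. Math. Phys.
\textbf{168}, 137 (1995).
\bibitem{SY} J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl.
\textbf{55}, 284 (1974).
\bibitem{KS} M. Klaus and J. K. Shaw, Phys. Rev. E \textbf{65}, 036607
(2002).
\bibitem{CJS} F. Colombini, E. Jannelli, and S. Spagnolo, Ann. Scuola Norm.
Sup. Pisa Cl. Sci. (4) \textbf{10}, 291 (1983).
\end{thebibliography}

\end{document}
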